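# A short proof of small-data scattering for the 3D Schrödinger equation with a $Q(u,\bar u)$ nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Wang proved global existence, decay and scattering for small localized solutions of $(\partial_t-i\Delta)u=Q(u,\bar u)$ on $\mathbb R^3$, when $Q$ gains $\epsilon$ derivatives at low output frequency. We give a short, self-contained proof by Picard iteration. It rests on one fixed-time lemma, obtained from vector fields that annihilate the phase, and on integrating in time before summing over frequencies. The same argument reaches the endpoint of Wang's range of weights, needs no smallness in $H^{10}$, and allows a logarithmic gain in place of the $\epsilon$ derivatives.

## 1. Introduction

### 1.1. The theorem

Consider, on $\mathbb R\times\mathbb R^3$,

$$(\partial_t-i\Delta)u=Q(u,\bar u),\quad u(0)=u_0,\qquad \widehat{Q(u,v)}(\xi)=\int m(\xi,\eta)\,\hat u(\xi-\eta)\,\hat v(\eta)\,d\eta. \tag{1}$$

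In the notation of [W], $m(\xi,\eta)=q(\xi-\eta,\eta)$.

The letters $N,N_1,N_2,K,L,M$ denote elements of $2^{\mathbb Z}$. Let $\psi_N=\psi(\cdot/N)$ be a smooth, real, radial partition of unity on $\mathbb R^3\setminus\{0\}$, with $\psi$ supported in $\{1/2\le|\xi|\le2\}$. Let $P_N$ be the corresponding Fourier multipliers. We write $\check F$ for the inverse Fourier transform, $\|\cdot\|_p$ for the $L^p$ norm, and $\|a\|_W=\|\check a\|_{L^1(\mathbb R^6)}$ for a symbol $a(\xi,\eta)$. Put

$$\omega_N=\min(1,N)^{\epsilon},\qquad \nu_N=N^{\gamma}\max(1,N)^{-2}.$$

Wang's hypothesis is that, for all $N,N_1,N_2$ and $\chi=\psi_N(\xi)\psi_{N_1}(\xi-\eta)\psi_{N_2}(\eta)$,

$$N^j\|\chi\nabla_\xi^jm\|_W+\min(N_1,N_2)^j\|\chi\nabla_\eta^jm\|_W\lesssim\omega_N,\qquad j=0,1,2. \tag{H}$$

The model case is $m=|\xi|^\epsilon/(1+|\xi|^\epsilon)$. The arXiv version of [W] leaves the factor $\psi_N(\xi)$ out of $\chi$. It is needed if nonzero symbols are to qualify, and it is included in [Su]. Inserting it can only weaken the hypothesis, since multiplication by $\psi_N(\xi)$ is uniformly bounded on $W$.

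Wang's norm is

$$\|f\|_Z=\sup_N\ \nu_N^{-1}\sum_{j=0}^2N^{j-1/2}\|\psi_N\nabla^j\hat f\|_2 .$$

**Theorem 1.** *Let $0<\gamma\le\epsilon<1$ and $s>3/2$, and assume* (H). *There is $c>0$ such that, if $u_0\in H^s$ and $\|u_0\|_Z\le c$, then* (1) *has a unique solution $u\in C(\mathbb R;H^s)$. For all $t$,*

$$\|u(t)\|_{H^s}\lesssim\|u_0\|_{H^s},\qquad \|e^{-it\Delta}u(t)\|_Z\lesssim\|u_0\|_Z,\qquad \|u(t)\|_\infty\lesssim\frac{\|u_0\|_{H^s}+\|u_0\|_Z}{(1+|t|)^{1+\gamma/2}}.$$

*As $t\to\pm\infty$, the profile $e^{-it\Delta}u(t)$ converges in $H^s$. If $\gamma<\epsilon$, it also converges in $Z$.*

The main theorem of [W] is the case $s=10$, $0<\gamma<\epsilon\ll1$, with $\|u_0\|_{H^{10}}+\|u_0\|_Z$ small.

### 1.2. Earlier work

For the nonlinearities $u^2$ and $\bar u^2$, small localized solutions are global. This is due to Hayashi and Naumkin [HN], and Germain, Masmoudi and Shatah [GMS] gave a proof by space-time resonances. Bejenaru, Borges and Chan [BBC] recently treated small data in $\dot H^{-1/2}$. For $|u|^2$, Ginibre and Hayashi [GH] proved almost global existence, and Ikeda and Inui [II] proved blow-up for slowly decaying small data. Global existence for $|u|^2$ with small localized data is described as open in [BBC], and we do not address it.

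The only proof of Wang's theorem, as stated, that we know of is the original one. It splits time dyadically and differentiates Duhamel's formula up to twice in $\xi$. This produces ten families of terms, with factors as large as $t^2$, which are handled by different combinations of integrations by parts in $\eta$ and $t$. For the profile $f$, it also needs separate decay estimates for $e^{it\Delta}\partial_tf$ in $L^\infty$ and for $\partial_t\nabla_\xi\hat f$ in $L^2$.

Two later papers build on that proof. Su [Su] treats general quadratic systems, for $\gamma<\epsilon/3$, in a norm with fewer than $3/2$ derivatives in $\xi$. Guo, Liu and Song [GLS] treat $|u|^2$ with dispersion $|\nabla|^\alpha$, $1<\alpha<2$. They propagate two $\xi$-derivatives for a normal-form variable and one for the solution itself.

### 1.3. What is new

The proof below is simpler in three ways.

1. **No powers of $t$ are created.** The phase is $2t\,\xi\cdot\eta$, which is invariant under $(\xi,\eta)\mapsto(g\xi,g^{-T}\eta)$ for $g\in GL_3(\mathbb R)$. The generators $\xi_k\partial_{\xi_l}$ are exactly the derivatives measured by $Z$. One identity therefore handles both weighted derivatives in every frequency configuration, including the normal-form terms (Lemma 3).

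2. **Time is integrated first.** In scale-invariant norms, each dyadic interaction is bounded by a function $\Lambda(1+\Lambda t)^{-3/2}$, whose integral is $2$ for every $\Lambda$. The frequency summation then reduces to the one-line inequality (11).

3. **Cubic terms are never expanded.** The normal form needs only two crude bounds on the time derivative of the profile. Both are immediate from Lemma 3, and they replace Wang's auxiliary decay estimates.

The result is a single bilinear estimate, so no local theory or bootstrap is needed. The endpoint $\gamma=\epsilon$, the removal of Sobolev smallness, and the logarithmic version in Section 5 are by-products.

We keep from [W] the norm, the use of $L^2\times L^\infty$ and $L^4\times L^4$ estimates, and the choice of the region in which to integrate by parts in time. That integration is Shatah's normal form [Sh]. Trading $\xi$-derivatives of a phase for $\eta$-derivatives is a standard device of the space-time resonance method [GMS, GNT, PS], and [W] uses it term by term. Identity (8) below is an exact form of this device.

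Besides the inequalities of Hölder, Young and Bernstein and Plancherel's theorem, we use only the dispersive estimate

$$\|e^{it\Delta}f\|_p\lesssim|t|^{-3(1/2-1/p)}\|f\|_{p'},\qquad 2\le p\le\infty .$$

In Sections 2 and 3, the weights enter only through the following properties, which hold because $0<\gamma\le\epsilon<1$:

$$\nu_{2N}\sim\nu_N,\qquad\omega_{2N}\sim\omega_N,\qquad\sum_N\nu_N<\infty,\qquad\omega_N\sum_{M\ge N}\nu_M\lesssim\nu_N. \tag{2}$$

The terms $M=N$ and $M=1$ of the last sum show that $\omega_N\lesssim1$ and $\sum_{N\le1}\omega_N<\infty$.

## 2. A single dyadic interaction

### 2.1. Notation and standard estimates

Let $t>0$. For a symbol $a$, set

$$T_a(F,G)(\xi)=\int e^{2it\xi\cdot\eta}\,a(\xi,\eta)\,F(\xi-\eta)\,G(\eta)\,d\eta .$$

Let $F=e^{it|\xi|^2}\hat u$ and $F^*(t,\xi)=\overline{F(t,-\xi)}$. Since $|\xi|^2-|\xi-\eta|^2+|\eta|^2=2\xi\cdot\eta$, equation (1) becomes

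$$\dot F=T_m(F,F^*),\qquad F(0)=\hat u_0. \tag{3}$$

For any function $F$ of $\xi$, write $F_N=\psi_NF$ and

$$|F|_{N,j}=N^{-1/2}\sum_{n=0}^jN^n\|\nabla^nF\|_2\ \sim\ N^{-1/2}\|\langle Nx\rangle^j\check F\|_2,\qquad j=0,1,2.$$

The Leibniz rule gives $\|\check F\|_Z\sim\sup_N\nu_N^{-1}|F_N|_{N,2}$, and Cauchy–Schwarz gives $|F|_{N,1}^2\lesssim|F|_{N,0}|F|_{N,2}$.

All time decay will be expressed through the function

$$h_\Lambda(t)=\Lambda(1+\Lambda t)^{-3/2},\qquad\text{for which}\quad h_\Lambda(t)\le\min(\Lambda,1/t),\quad\int_t^\infty h_\Lambda=2(1+\Lambda t)^{-1/2}.$$

Let $(p_0,p_1,p_2)=(2,4,\infty)$. If $F$ is supported in $\{|\xi|\le2N\}$, then for $j=0,1,2$,

$$\|e^{\pm it\Delta}\check F\|_{p_j}\lesssim N^{1/2}(tN)^{-3j/4}|F|_{N,j}, \tag{4}$$

$$\|e^{\pm it\Delta}\check F\|_{\infty}\lesssim N^{2}(1+tN^2)^{-3j/4}|F|_{N,j}. \tag{5}$$

Indeed, (4) follows from the dispersive estimate and Hölder's inequality, since $\|\langle Nx\rangle^{-j}\|_{4/j}\lesssim N^{-3j/4}$. Then (5) follows from Bernstein's inequality, applied from $L^{p_j}$ if $tN^2\ge1$ and from $L^2$ otherwise.

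We also have

$$\|T_a(F,G)\|_2\lesssim\|a\|_W\,\|e^{it\Delta}\check F\|_p\,\|e^{-it\Delta}\check G\|_q,\qquad \tfrac1p+\tfrac1q=\tfrac12. \tag{6}$$

To see this, note that $e^{-it|\xi|^2}T_1(F,G)$ is a constant times the Fourier transform of $e^{it\Delta}\check F\cdot e^{-it\Delta}\check G$. A symbol $a\in W$ is a superposition, of total mass $O(\|a\|_W)$, of characters $e^{ix\cdot(\xi-\eta)+iy\cdot\eta}$. Each character only translates the two factors.

### 2.2. Localized symbols

A *triple* is a choice of $\tau=(N,N_1,N_2)$ for which the set

$$\Sigma_\tau=\{N/2\le|\xi|\le2N,\ \ N_1/4\le|\xi-\eta|\le4N_1,\ \ N_2/4\le|\eta|\le4N_2\}$$

is nonempty. Given a triple, write

$$L=\min(N_1,N_2),\qquad M=\max(N_1,N_2),\qquad K=\min(N,L),\qquad\lambda=\frac{M}{N_1}=\frac{N_2}{L}\ge1 .$$

The two largest of $N,N_1,N_2$ are comparable. Hence $N\lesssim M$, either $M\sim N$ or $M\sim L$, and in all cases $KM\sim NL$.

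Call $\tau$ *nonresonant* if $\lambda\ge64$, and *resonant* otherwise. For a nonresonant triple we have $|\xi-\eta|\le|\eta|/4$ on $\Sigma_\tau$, so

$$K=L=N_1,\qquad N\sim M=N_2,\qquad \xi\cdot\eta\sim M^2\ \text{ on }\Sigma_\tau. \tag{7}$$

Call a symbol $a$ *adapted* to $\tau$ if it is supported in $\Sigma_\tau$ and, with a constant independent of $\tau$,

$$N^{|\alpha|}N_2^{|\beta|}\,\|\partial_\xi^\alpha\partial_\eta^\beta a\|_W\lesssim\lambda^{|\alpha|+|\beta|}\qquad\text{for }|\alpha|+|\beta|\le2 .$$

A fixed test function evaluated at $\xi/N$, at $(\xi-\eta)/N_1$, at $\eta/N_2$ or at $(\xi/N,\eta/N_2)$ is the Fourier transform of a measure of mass $O(1)$. It is therefore a uniformly bounded multiplier on $W$. In particular, for symbols supported in $\Sigma_\tau$, multiplication by $\xi_k$ costs $O(N)$ in $W$, and multiplication by $\eta_l$ costs $O(N_2)$.

Let $\tilde\psi_N=\psi_{N/2}+\psi_N+\psi_{2N}$ and $m_\tau=m\,\psi_N(\xi)\tilde\psi_{N_1}(\xi-\eta)\tilde\psi_{N_2}(\eta)$.

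**Lemma 2.** *The symbol $m_\tau/\omega_N$ is adapted to $\tau$. If $\tau$ is nonresonant, then $M^2m_\tau/(\xi\cdot\eta)$ is also adapted to $\tau$.*

*Proof.* On $\Sigma_\tau$, the constant $1$ is a sum of $O(1)$ cutoffs $\chi$ as in (H), with frequencies comparable to those of $\tau$. By (H) and the Leibniz rule, pure $\xi$-derivatives of $m_\tau$ cost $1/\min(N,N_1)\lesssim\lambda/N$ each, and pure $\eta$-derivatives cost $1/L=\lambda/N_2$ each. Mixed derivatives follow by Cauchy–Schwarz:

$$\|\partial_{\xi_k}\partial_{\eta_l}a\|_W=\|x_ky_l\,\check a(x,y)\|_1\le\|\partial_{\xi_k}^2a\|_W^{1/2}\|\partial_{\eta_l}^2a\|_W^{1/2}.$$

For the second claim, (7) shows that $NN_2/(\xi\cdot\eta)$ agrees on $\Sigma_\tau$ with a fixed test function of $(\xi/N,\eta/N_2)$. Also $NN_2\sim M^2$ and $\omega_N\lesssim1$. ∎

### 2.3. The main lemma

**Lemma 3.** *Let $a$ be adapted to $\tau$. Let $F,G\in H^2$ be supported in the balls of radii $2N_1$ and $2N_2$ about the origin, respectively.*

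(a) *For $n=0,1,2$,*
$$|T_a(F,G)|_{N,n}\lesssim\lambda^n\,h_{KL}(t)\,|F|_{N_1,2}\,|G|_{N_2,2}.$$

(b) *If $\tau$ is nonresonant, then also*
$$|T_a(F,G)|_{N,2}\lesssim|F|_{L,2}\,\big(M^2|G|_{M,0}+h_{L^2}(t)\,|G|_{M,2}\big).$$

*Proof.* By density we may take $F$ and $G$ smooth. Put

$$D_{kl}=\xi_k\partial_{\xi_l},\qquad V_{kl}=\xi_k\partial_{\xi_l}-\eta_l\partial_{\eta_k}.$$

Since $V_{kl}(\xi\cdot\eta)=0$, one integration by parts in $\eta$ gives

$$D_{kl}T_a(F,G)=T_{(V_{kl}-\delta_{kl})a}(F,G)+T_{\xi_ka}(\partial_lF,G)+T_{\eta_la}(\partial_kF,G)-T_{\eta_la}(F,\partial_kG). \tag{8}$$

Measure derivatives of $F$ by $N_1\partial$ and derivatives of $G$ by $N_2\partial$. In the $W$ norm of the symbol, the first term of (8) costs $O(\lambda)$, because $a$ is adapted. The next two cost $O((N+N_2)/N_1)=O(\lambda)$. The last costs $O(1)$.

The function $T_a(F,G)$ is supported where $|\xi|\sim N$, and $\xi_k\xi_{k'}\partial_l\partial_{l'}=D_{kl}D_{k'l'}-\delta_{lk'}D_{kl'}$. Its norm $|\cdot|_{N,n}$ is thus controlled by applying at most $n$ of the fields $D_{kl}$. Using (8) at most $n$ times, we bound $|T_a(F,G)|_{N,n}$ by $O(1)$ terms of the form

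$$E=N^{-1/2}\|T_b(F',G')\|_2,\qquad F'=(N_1\partial)^\alpha F,\quad G'=(N_2\partial)^\beta G,\quad|\alpha|+|\beta|\le n.$$

Here $b$ is supported in $\Sigma_\tau$. With $j=|\beta|$, we have

$$\|b\|_W\lesssim\lambda^{n-j},\qquad|F'|_{N_1,j}\lesssim|F|_{N_1,2},\qquad|G'|_{N_2,2-j}\lesssim|G|_{N_2,2}. \tag{9}$$

(a) Ignoring the oscillation, we get

$$\|T_b(F',G')\|_2\lesssim K^{3/2}\|b\|_\infty\|F'\|_2\|G'\|_2 .$$

This follows from Cauchy–Schwarz in $\eta$ if $K=N$, and from Young's inequality if $K=L$.

Alternatively, apply (6) with $(p,q)=(p_j,p_{2-j})$, followed by (4). This gives the decay factor $(tN_1)^{-3j/4}(tN_2)^{-3(2-j)/4}\le(tL)^{-3/2}$. By (9), the two bounds together yield

$$E\lesssim\lambda^n\Big(\frac{LM}{N}\Big)^{1/2}\min\Big(K,\frac1{tL}\Big)^{3/2}|F|_{N_1,2}|G|_{N_2,2}.$$

Since $LM/N\sim L^2/K$, the product of the two middle factors is comparable to $KL\min(1,(tKL)^{-1})^{3/2}\sim h_{KL}(t)$.

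(b) Apply (6) with $(p,q)=(\infty,2)$, followed by (5). By (7), (9) and $\lambda=M/L$,

$$E\lesssim\lambda^{2-j}L^2(1+tL^2)^{-3j/4}\,|F|_{L,2}\,|G|_{M,j}\lesssim|F|_{L,2}\,\big(M^2|G|_{M,0}\big)^{1-j/2}\big(h_{L^2}(t)|G|_{M,2}\big)^{j/2}.$$

The geometric mean on the right is at most the sum of its two entries. ∎

## 3. The bilinear estimate

For fixed $N$, let $\sum_\tau$ denote the sum over triples with first entry $N$. The symbol $m$ is bounded by (H). So for $F,G\in L^2$, dominated convergence gives

$$\psi_NT_m(F,G)=\sum_\tau T_{m_\tau}(F_{N_1},G_{N_2}). \tag{10}$$

Define

$$r_N(t)=\omega_N\sum_\tau h_{KL}(t)\,\nu_L\nu_M,\qquad R_N(t)=\int_t^\infty r_N .$$

The function $r_N$ is positive, finite and decreasing on $(0,\infty)$. Since $\int_0^\infty h_\Lambda=2$, (2) gives

$$R_N(0)\lesssim\omega_N\sum_L\nu_L\sum_{M\gtrsim N}\nu_M\lesssim\nu_N. \tag{11}$$

Fix $\mu>0$. Consider functions $F(t,\xi)$ such that $\check F\in C([0,\infty);H^s)$ and $F_N\in C^1((0,\infty);H^2_\xi)$ for each $N$. Let $\|F\|_X$ be the least $C$ such that, for all $t>0$ and all $N$,

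$$\begin{aligned}
&\text{(X1)}\quad\mu\|\check F(t)\|_{H^s}\le C, &\qquad&\text{(X2)}\quad|F_N(t)|_{N,2}\le C\nu_N,\\
&\text{(X3)}\quad|\dot F_N(t)|_{N,0}\le Cr_N(t), &&\text{(X4)}\quad|\dot F_N(t)|_{N,2}\le C\big(r_N(t)+N^2\nu_N\big).
\end{aligned}$$

The functions of finite norm form a Banach space $X$, and $F\mapsto F^*$ is an isometry of $X$.

**Proposition 4.** *Let $\mathcal B(F,G)(t)=\int_0^tT_m(F,G)\,dt'$, with the whole integrand evaluated at time $t'$. Then, uniformly in $\mu$,*

$$\|\mathcal B(F,G)\|_X\lesssim\|F\|_X\|G\|_X .$$

*Proof.* Assume $\|F\|_X=\|G\|_X=1$, and write $B=\mathcal B(F,G)$.

**Step 1: (X3) and (X4).** The derivative $\dot B_N$ is the series (10). By Lemmas 2 and 3(a),

$$|T_{m_\tau}(F_{N_1},G_{N_2})|_{N,n}\lesssim\omega_N\,\lambda^n\,h_{KL}(t)\,\nu_L\nu_M. \tag{12}$$

Summing with $n=0$ gives (X3). With $n=2$, the resonant triples again contribute $O(r_N)$. For nonresonant triples, $\lambda^2h_{KL}\le\lambda^2L^2=M^2\sim N^2$. They therefore contribute at most a constant times $N^2\sum_L\sum_{M\sim N}\nu_L\nu_M\lesssim N^2\nu_N$. This gives (X4).

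Each term of (10) is continuous in $t$ with values in $H^2$, since $m_\tau$ is $C^2$ and compactly supported. By (12) and $h_\Lambda\le1/t$, together with the nonresonant bound just used, the series converges uniformly for $t\ge t_0>0$. Thus $B_N\in C^1((0,\infty);H^2)$.

**Step 2: (X2).** The resonant part of (10) is $O(r_N)$, which is integrable by (11). For a nonresonant triple, let $A=T_{m_\tau/(2i\xi\cdot\eta)}$. Then

$$T_{m_\tau}(F_L,G_M)=\partial_t\big[A(F_L,G_M)\big]-A(\dot F_L,G_M)-A(F_L,\dot G_M).$$

By Lemma 2, $M^2A$ has an adapted symbol. Apply Lemma 3(a) to $A(F_L,G_M)$ and $A(\dot F_L,G_M)$, and Lemma 3(b) to $A(F_L,\dot G_M)$. Write $h=h_{L^2}(t)$, and use $M^{-2}\lambda^2=L^{-2}$ and $h\le L^2\le M^2$. This gives

$$\begin{aligned}
|A(F_L,G_M)|_{N,2}&\lesssim L^{-2}h\,\nu_L\nu_M&&=(1+L^2t)^{-3/2}\nu_L\nu_M,\\
|A(\dot F_L,G_M)|_{N,2}&\lesssim L^{-2}h\,(r_L+L^2\nu_L)\,\nu_M&&\le r_L\nu_M+h\,\nu_L\nu_M,\\
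|A(F_L,\dot G_M)|_{N,2}&\lesssim\nu_L\big(r_M+M^{-2}h\,(r_M+M^2\nu_M)\big)&&\lesssim\nu_Lr_M+h\,\nu_L\nu_M.
\end{aligned}$$

Integrate in time and then sum over $\tau$. For $0<t<t'$, we obtain

$$|B_N(t')-B_N(t)|_{N,2}\lesssim R_N(t)+\sum_L\sum_{M\sim N}\Big(\frac{\nu_L\nu_M}{(1+L^2t)^{1/2}}+R_L(t)\,\nu_M+\nu_LR_M(t)\Big). \tag{13}$$

By (2) and (11), the right side is $O(\nu_N)$. By Step 1, $B_N(t)\to0$ in $H^2$ as $t\to0$. This proves (X2).

**Step 3: (X1).** Put $[u]=\sum_L\|P_Lu\|_\infty$. We have the usual product estimate

$$\|Q(u,v)\|_{H^s}\lesssim\|u\|_{H^s}[v]+[u]\,\|v\|_{H^s}. \tag{14}$$

To check it, decompose $Q$ as in (10) and consider the terms with $N_2=L$; the others are symmetric. By (6), each has $L^2$ norm $O(\omega_N\|P_Mu\|_2\|P_Lv\|_\infty)$. Fix $L$. Sum the terms with $M\sim N$ by almost orthogonality, and those with $M\sim L$ by $\sum_{N\lesssim M}\omega_N\langle N\rangle^s\lesssim\langle M\rangle^s$. Both sums have $H^s$ norm $O(\|u\|_{H^s}\|P_Lv\|_\infty)$. Summing in $L$ gives (14).

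Since $s>3/2$, Bernstein's inequality gives $[u]\lesssim\|u\|_{H^s}$. Hence $Q$ is a bounded bilinear map on $H^s$.

Now take $u=e^{it\Delta}\check F$ and $v=e^{-it\Delta}\check G$. Then $T_m(F,G)$ is the Fourier transform of $e^{-it\Delta}Q(u,v)$, which is continuous in $t$ with values in $H^s$. By (5) with $j=2$,

$$[u(t)]+[v(t)]\lesssim d(t):=\sum_L\nu_Lh_{L^2}(t),\qquad\int_0^\infty d(t)\,dt=2\sum_L\nu_L<\infty. \tag{15}$$

So (14) gives $\mu\|Q(u,v)(t)\|_{H^s}\lesssim d(t)$, and integrating proves (X1). ∎

## 4. Proof of Theorem 1

It suffices to treat $t\ge0$. Indeed, $\overline{u(-t)}$ solves (1) with the symbol $-\overline{m(-\xi,-\eta)}$, which also satisfies (H).

**Existence and bounds.** We may assume $u_0\ne0$. Take $\mu=\|u_0\|_Z/\|u_0\|_{H^s}$. The time-independent function $\hat u_0$ then satisfies $\|\hat u_0\|_X\sim\|u_0\|_Z$. By Proposition 4, if $c$ is small, the map

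$$F\longmapsto\hat u_0+\mathcal B(F,F^*)$$

is a contraction of the closed ball of radius $2\|\hat u_0\|_X$ about $0$ in $X$. Its fixed point solves (3), so $u=e^{it\Delta}\check F$ solves (1). Conditions (X1) and (X2) are the asserted bounds in $H^s$ and $Z$.

**Uniqueness.** Since $Q$ is a bounded bilinear map on $H^s$, Gronwall's inequality gives uniqueness in $C([0,T];H^s)$ for every $T$.

**Decay.** By (15), $\|u(t)\|_\infty\lesssim\|u_0\|_Z\,d(t)$. Since $0<\gamma<1$,

$$d(t)\le\sum_{L\le t^{-1/2}}L^{2+\gamma}+t^{-3/2}\sum_{L>t^{-1/2}}L^{\gamma-1}\lesssim t^{-1-\gamma/2}.$$

For $t\le1$, use $\|u\|_\infty\lesssim\|u\|_{H^s}$ instead.

**Scattering.** By Step 3, $\|\partial_t(e^{-it\Delta}u)\|_{H^s}$ is integrable on $(0,\infty)$. So the profile converges in $H^s$.

Suppose now that $\gamma<\epsilon$, and fix $0<\delta<\min(\gamma/2,\epsilon-\gamma)$. We have $(1+\Lambda t)^{-1/2}\le(\Lambda t)^{-\delta}$ and $KL\ge\min(1,N)\min(1,L)^2$. Therefore

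$$R_N(t)\lesssim t^{-\delta}\min(1,N)^{\epsilon-\delta}\sum_L\min(1,L)^{-2\delta}\nu_L\sum_{M\gtrsim N}\nu_M\lesssim t^{-\delta}\nu_N .$$

Also $\sum_L\nu_L(1+L^2t)^{-1/2}\lesssim t^{-\delta}$. The right side of (13) is thus $O(t^{-\delta}\nu_N)$, and the profile converges in $Z$. ∎

## 5. A logarithmic gain suffices

The power form of the weights was used only for the decay rate and for convergence in $Z$. The same proof therefore gives the following.

**Theorem 5.** *Let $s>3/2$, and let $\omega_N,\nu_N$ be any positive sequences satisfying* (2). *Assume* (H) *with this $\omega$, and define $Z$ with this $\nu$. If $u_0\in H^s$ and $\|u_0\|_Z$ is small enough, then* (1) *has a unique solution $u\in C(\mathbb R;H^s)$. It obeys the $H^s$ and $Z$ bounds of Theorem 1, belongs to $L^1_tL^\infty_x$, and scatters in $H^s$.*

For example, let $\sigma>1$ and take

$$m=\big[\log(2+|\xi|^{-2})\big]^{-\sigma},\qquad\omega_N=\big[\log(2+N^{-2})\big]^{-\sigma},\qquad\nu_N=\omega_N\max(1,N)^{-2}.$$

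Then (2) holds because $\sum_{N\le1}\omega_N<\infty$. Hypothesis (H) holds because $m$ depends only on $\xi$ and $|\nabla^jm|\lesssim_j\omega_NN^{-j}$ for $|\xi|\sim N$ and every $j$. The corresponding space $Z$ contains all Schwartz functions.
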